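\documentclass[conference,letterpaper,final,twocolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\cH{\mathcal{H}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\ST{\c{S}a\c{s}o\u{g}lu and Tal}

\title{Polarization of Stationary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Source polarization is studied for stationary sources with side information. Ar{\i}kan's transform is shown to polarize every stationary coding of a strongly mixing process, hence every Bernoulli process, and to fail on a Kolmogorov process. A fixed interleaver is given after which it polarizes every stationary ergodic source. Fast polarization of the low-entropy set is related to the mixing rate, and a conjecture of \ST\ on the high-entropy set is disproved.
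\end{abstract}

\section{Introduction}

We determine how far the memorylessness assumption can be relaxed in the source polarization theorem of Ar{\i}kan \cite[Theorem~1]{Arikan2010}. Sources with memory were first treated in \cite{Sasoglu2011}. The closest earlier work is that of \ST\ \cite{ST}. They proved polarization for finite-alphabet sources that are promptly $\psi$-mixing, a strengthening of the most restrictive of the classical mixing conditions, and showed that a source of period four may fail to polarize. Finite-state hidden Markov sources, including periodic ones, are treated in \cite{ShT19} and \cite{ShT25}, and with a modified construction in \cite{GNS}.

We replace prompt $\psi$-mixing by strong mixing, the least restrictive of the classical conditions, and then pass to arbitrary stationary codings (Theorem~\ref{thm:main}). One might hope that periodicity is the only obstruction for an ergodic source. This is false, even for Kolmogorov processes (Theorem~\ref{thm:K}). However, one explicit permutation of the inputs, which does not depend on the source, removes every assumption except ergodicity, and ergodicity cannot be removed (Theorem~\ref{thm:ergodic}). We also give a coding theorem (Theorem~\ref{thm:rate} and Corollary~\ref{cor:code}) and disprove \cite[Conjecture~3]{ST} (Theorem~\ref{thm:conj}). The source alphabet is binary until Section~\ref{sec:prime}.

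The notation follows \cite{Arikan2010}. Throughout, $N=2^n$, logarithms are binary, $\cH$ is the binary entropy function, and $\phi(x)=x(1-x)$. For an event $A$, we write $T^kA$ for the event obtained by adding $k$ to all time indices.

\section{Polarization of binary stationary sources with side information}\label{sec:main}

A \emph{source} is a stationary process $W_t=(X_t,Y_t)$, $t\in\Z$, with $X_t\in\{0,1\}$ and $Y_t$ in a standard Borel space. By subadditivity, its conditional entropy rate is
$$
\bar H=\lim_{L\to\infty}\tfrac1L H(X^L|Y^L)=\inf_L \tfrac1L H(X^L|Y^L).
$$
Let $G_N=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes n}B_N$, where $B_N$ is the bit-reversal permutation. Put $U^N=X^NG_N$ and $H_{N,i}=H(U_i|Y^N,U^{i-1})$.

\begin{definition}
The source \emph{polarizes} if, for every $\delta\in(0,1)$,
\begin{align*}
\tfrac1N\bigl|\{i: H_{N,i}>1-\delta\}\bigr|&\to \bar H,\\
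\tfrac1N\bigl|\{i: H_{N,i}<\delta\}\bigr|&\to 1-\bar H .
\end{align*}
\end{definition}

The average of the $H_{N,i}$ tends to $\bar H$, so polarization is equivalent to
$$
\Delta_N:=\frac1N\sum_{i=1}^N\phi(H_{N,i})\to0 .
$$

For a stationary process $S$, let $\alpha(g)$ and $\psi(g)$ be the smallest constants such that
\begin{align*}
|\Pr(A\cap B)-\Pr(A)\Pr(B)|&\le\alpha(g),\\
\Pr(A\cap B)&\le\psi(g)\Pr(A)\Pr(B)
\end{align*}
for all $A\in\sigma(S_t:t\le0)$ and $B\in\sigma(S_t:t>g)$. The process is \emph{strongly mixing} if $\alpha(g)\to0$. It is \emph{$\psi$-mixing} if $\psi(g)\to1$, and \emph{promptly} so if also $\psi(0)<\infty$. The second property implies the first. A \emph{stationary coding} of $S$ is a process $W_t=\Phi((S_{t+u})_{u\in\Z})$, with $\Phi$ any measurable map.

Our main result for the transform $G_N$ is as follows.

\begin{theorem}\label{thm:main}
Let $S$ be stationary and strongly mixing, let $d\ge1$ be odd, and let $\Theta$ be uniform on $\Z_d$ and independent of $S$. Every source that is a stationary coding of $(S_t,\Theta+t)_{t\in\Z}$ polarizes.
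\end{theorem}

With $d=1$, this covers all strongly mixing sources, whatever the mixing rate. It also covers all stationary codings of i.i.d.\ processes, known as Bernoulli processes \cite{Shields}, which need not be strongly mixing. An example is an i.i.d.\ input observed through a filter with any square-summable impulse response, in stationary Gaussian noise with any spectral density. An irreducible finite Markov chain of period $d$ is a coding of an i.i.d.\ process and a $d$-cycle \cite{ASS}, so hidden Markov sources of odd period (cf.\ \cite{ShT25}) are included as well.

The proof rests on two propositions, which are proved in the appendix. The first says that the \emph{realized} entropies polarize for every source. It is obtained by following the supermartingale argument of \cite{ST} without their mixing assumption.

\begin{proposition}\label{prop:real}
For any source, let $p_i=\Pr(U_i=1|Y^N,U^{i-1})$ and $A_i=\{\cH(p_i)>\frac12\}$. Then
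$$
\frac1N\sum_{i=1}^N\Bigl(\E|\cH(p_i)-1_{A_i}|+\Pr(A_i\triangle T^NA_i)\Bigr)\to0 .
$$
\end{proposition}

The second says that the entropy profile depends continuously on the source, uniformly in $N$. Here $\tilde H_{N,i}$ refers to a second source $\tilde W$.

\begin{proposition}\label{prop:cont}
(a) For any source and $\epsilon>0$ there is a finite-valued map $\kappa$ such that $\tilde W_t=(X_t,\kappa(Y_t))$ satisfies
$$
\limsup_{N\to\infty}\frac1N\sum_i|H_{N,i}-\tilde H_{N,i}|\le\epsilon .
$$
This also holds with any invertible matrices in place of the $G_N$.

(b) If $W$ and $\tilde W$ are jointly stationary with values in $\Z_2\times\Z_k$, then for all $N$,
$$
\frac1N\sum_i|H_{N,i}-\tilde H_{N,i}|\le2H(W_0-\tilde W_0).
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\phi$ is $1$-Lipschitz on $[0,1]$. By Proposition~\ref{prop:cont}(a) we may therefore assume that $Y_t$ is finite-valued. Then $W_0$ agrees, with probability arbitrarily close to one, with a function of $\Theta$ and finitely many $S_t$. By Proposition~\ref{prop:cont}(b) we may assume that $W_t$ is a function of $\Theta+t$ and $S_{t-v}^{t+v}$ for some $v$.

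We adapt the three-block argument of \cite[Lemma~10]{ST}. Let $N>2v$, let $A\in\sigma(W^N)$, and put $\eta=\Pr(A\triangle T^NA)$. On $\{\Theta=\theta\}$, the event $A$ coincides with an event $C_\theta\in\sigma(S_{1-v}^{N+v})$, of probability $a_\theta$, say. By stationarity and the triangle inequality,
\begin{align*}
2d\eta\ge\Pr(A\triangle T^{2dN}A)&=\frac1d\sum_\theta\Pr(C_\theta\triangle T^{2dN}C_\theta)\\
&\ge\frac2d\sum_\theta\phi(a_\theta)-2\alpha(N-2v).
\end{align*}
Also $\eta\ge\frac1d\sum_\theta|a_\theta-a_{\theta+N}|$. Since $N$ generates $\Z_d$, every $a_\theta$ is within $d\eta$ of their average $\Pr(A)$. Hence
$$
\phi(\Pr(A))\le2d\eta+\alpha(N-2v).
$$
Apply this to each $A_i$, and note that $|H_{N,i}-\Pr(A_i)|\le\E|\cH(p_i)-1_{A_i}|$. Proposition~\ref{prop:real} gives $\Delta_N\to0$.
\end{proof}

In the hierarchy of ergodic theory, the Bernoulli processes are contained in the \emph{Kolmogorov processes}, those with a trivial tail. These are characterized by the property that
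\begin{equation}\label{eq:K}
\sup_{F\in\sigma(X_t:\,t\le-g)}|\Pr(C\cap F)-\Pr(C)\Pr(F)|\to0
\end{equation}
as $g\to\infty$, for every event $C$ that depends on finitely many symbols. Such a process is ergodic under every power of the shift, so it has no periodic component. Theorem~\ref{thm:main} does not extend to this class.

\begin{theorem}\label{thm:K}
For every $\delta>0$ there is a binary Kolmogorov process $X$, with no side information, such that
$$
\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\Bigl|H(U_i|U^{i-1})-\frac12\Bigr|\le\delta .
$$
\end{theorem}

The proof is in the appendix. The idea is to let the source choose at random which stage of the transform will act on it, so that the choices made by the index $i$ average out.

\section{Lossless source coding}\label{sec:code}

Let $P_{N,i}=\E\min(p_i,1-p_i)$ be the error probability of the best guess of $U_i$ from $(Y^N,U^{i-1})$. The Bhattacharyya parameter $Z_{N,i}=2\E\sqrt{p_i(1-p_i)}$ is at most $2\sqrt{P_{N,i}}$. The next theorem, proved in the appendix, shows that $P_{N,i}$ follows the mixing rate of the source up to the memoryless limit of \cite{AT}.

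\begin{theorem}\label{thm:rate}
Fix $R\in(\bar H,1)$ and $\beta\in(0,\frac12)$. Let $\lambda$ be nondecreasing and unbounded, with $\lambda(g)/g^\beta$ eventually nonincreasing. Suppose the source satisfies $\alpha(g)=O(2^{-\lambda(g)})$. Then there is a constant $K$ such that, for all large $N$, at least $(1-R)N$ indices satisfy
$$
P_{N,i}\le K\,2^{-\lambda(N/K)} .
$$
If the source is $\psi$-mixing, promptly or not, the conclusion holds with $\lambda(g)=g^\beta$ regardless of the mixing rate.
\end{theorem}

The last statement contains \cite[Theorem~2]{ST}. We apply the theorem to the scheme of \cite{Arikan2010}. Let $E$ consist of the $\lceil NR\rceil$ indices with the largest $P_{N,i}$.

{\sl Encoding:} The compressed word is $u_E$, where $u^N=x^NG_N$.

{\sl Decoding:} For $i=1,\ldots,N$, the decoder reads $\hat u_i$ from $u_E$ if $i\in E$. Otherwise it takes the more likely value given $y^N$ and $\hat u^{i-1}$. It returns $\hat u^NG_N^{-1}$.

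{\sl Performance:} A union bound on the first error gives $P_e\le\sum_{i\notin E}P_{N,i}$. Taking $\lambda(g)$ to be $a\log g$ or a power of $g$, we obtain the following.

\begin{corollary}\label{cor:code}
Let $R\in(\bar H,1)$. If $\alpha(g)=O(g^{-a})$ with $a>1$, then $P_e=O(N^{1-a})$. If $\alpha(g)=O(2^{-g^\gamma})$ with $\gamma>0$, then $P_e=O(2^{-N^\beta})$ for every $\beta<\min(\gamma,\frac12)$.
\end{corollary}

{\sl Complexity:} Encoding takes $O(N\log N)$ operations. The cost of computing the $p_i$ depends on the source, and we make no general claim about it.

{\sl Remark.\/} The dependence on the mixing rate in Theorem~\ref{thm:rate} is necessary. Let $X$ be i.i.d.\ fair bits, and let $\tau_t\ge0$ be i.i.d.\ integers independent of $X$. Obtain $Y$ from $X$ by erasing positions $t+1,\ldots,t+\tau_t$ for every $t$. Put $\rho(g)=\Pr(t+\tau_t\ge g\text{ for some }t\le0)$. Off this event, the symbols after time $g$ are functions of the $(X_t,\tau_t)$ with $t>0$, so $\alpha(g)\le\rho(g)$. With probability at least $\rho(N)$ the whole block is erased, so $P_{N,i}\ge\rho(N)/2$ for every $i$. Suitable laws of $\tau_t$ give $\bar H<1$ and $\rho(g)\asymp g^{-a}$ or $\rho(g)=2^{-g^\gamma(1+o(1))}$.

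For the high-entropy set, \ST\ conjectured that every promptly $\psi$-mixing source satisfies
$$
\tfrac1N\bigl|\{i:Z_{N,i}>1-2^{-N^\beta}\}\bigr|\to\bar H
$$
for all $\beta<\frac12$ \cite[Conjecture~3]{ST}. This was proved for aperiodic irreducible finite-state hidden Markov sources in \cite{ShT19}. In general it fails for every $\beta>0$, as we show in the appendix.

\begin{theorem}\label{thm:conj}
There is a promptly $\psi$-mixing binary source, with no side information and $\bar H\ge\cH(\frac14)$, such that for all $n\ge1$ and all $i$,
$$
Z_{N,i}\le1-\frac1{32\,n^4N^4}.
$$
\end{theorem}

\section{Polarization of ergodic sources by interleaving}\label{sec:inter}

We now permute the inputs. Let $L=2^{\lceil n/2\rceil}$ and $M=2^{\lfloor n/2\rfloor}$, and let $D$ be the largest power of two with $D^{D+1}\le M$. The permutation $\Pi_N$ has three steps. Rows, columns and digits are numbered from zero.
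\begin{enumerate}
\item Write the block row by row into an $M\times L$ array.
\item Shift row $uD+v$, where $0\le v<D$, cyclically to the left by the $v$th base-$D$ digit of $u$. (If $D=1$, do nothing.)
\item Read the array in Z-order. That is, send entry $(r,c)$ to position $1+\sum_j(c_j+2r_j)4^j$, where $r_j$ and $c_j$ are the binary digits of $r$ and $c$.
\end{enumerate}

\begin{theorem}\label{thm:ergodic}
With $U^N=X^N\Pi_NG_N$, every stationary ergodic source polarizes.
\end{theorem}

The proof is in the appendix. Without ergodicity no invertible linear transform can work. Indeed, let $X$ be identically zero with probability $\frac12$ and i.i.d.\ fair otherwise. Then $U^N$ has the same law as $X^N$, and $H(U_i|U^{i-1})\to\frac12$.

Theorems~\ref{thm:main} and~\ref{thm:ergodic} assert polarization only. We do not prove that the block error probability of successive cancellation vanishes in their full generality. Nor do we have a necessary and sufficient condition for polarization under $G_N$ alone.

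\section{Polarization of non-binary sources}\label{sec:prime}

\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:ergodic} hold for $X_t\in\mathrm{GF}(q)$ with $q$ prime, when the transform is computed over $\mathrm{GF}(q)$ and entropies are taken to the base $q$.
\end{theorem}

\begin{proof}
Read $p_i$ as a probability vector and $\cH$ as its entropy. The only property of the alphabet used in the two proofs is the following one, in the proof of Proposition~\ref{prop:real}. If $V,V'$ are independent and $H(V+V')=H(V)=H(V')$, then both are constant or both are uniform. To verify it, note that $H(V+V')=H(V)$ makes $V+V'$ independent of $V'$. The law of $V$ is then invariant under adding any difference of two possible values of $V'$. As $q$ is prime, either $V'$ is constant or $V$ is uniform.
\end{proof}

\section{Appendix}

We label the index $i$ by the $n$-bit expansion $b$ of $i-1$, most significant bit first. We write $U_b=U_i$, $Q_b=(Y^N,U^{i-1})$, $H_b=H_{N,i}$ and $P_b=P_{N,i}$. A prime marks the same quantity computed from the next block of length $N$. Up to one-to-one maps, the recursion of \cite{Arikan2009} reads
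\begin{equation}\label{eq:rec}
\begin{aligned}
U_{b0}&=U_b\oplus U_b', & Q_{b0}&=(Q_b,Q_b'),\\
U_{b1}&=U_b', & Q_{b1}&=(Q_b,Q_b',U_{b0}).
\end{aligned}
\end{equation}
Iterating it gives the following description. Let $b\in\{0,1\}^k$ and $b'\in\{0,1\}^m$, and let $(V_u,O_u)$ be the pair $(U_b,Q_b)$ computed from the $u$th block of length $2^k$, for $1\le u\le2^m$. Then $U_{bb'}$ is output $b'$ of $V^{2^m}G_{2^m}$, and $Q_{bb'}$ consists of all the $O_u$ and the earlier outputs.

Throughout, $\omega_1,\omega_2,\ldots$ are i.i.d.\ fair bits, so that $\omega^n$ is a uniformly chosen index. An \emph{aligned} block of length $2^k$ is one of the blocks into which the recursion divides the time axis.

\subsection{Proof of Proposition~\ref{prop:real}}

Write $p,p'$ for the conditional probabilities that $U_b=1$ given $Q_b$ and that $U'_b=1$ given $Q'_b$. By \eqref{eq:rec},
$$
\epsilon_b:=2H_b-H_{b0}-H_{b1}=2H_b-H(U_b,U_b'|Q_b,Q_b').
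$$
This is the expected relative entropy of the law of $(U_b,U_b')$ given $(Q_b,Q_b')$ with respect to $\mathrm{Ber}(p)\times\mathrm{Ber}(p')$. In particular $\epsilon_b\ge0$. So $H_{\omega^n}$ is a bounded supermartingale, and it converges almost surely and in $L^1$. Consequently $\epsilon_{\omega^n}$ and $H_{\omega^n0}-H_{\omega^n}$ tend to zero in $L^1$.

Let $p*p'=p(1-p')+p'(1-p)$. By Pinsker's inequality and the uniform continuity of $\cH$, the difference $H_{b0}-\E\cH(p*p')$ tends to zero with $\epsilon_b$, uniformly in $b$. It follows that the average over $b$ of $\E\Gamma(p,p')$ tends to zero, where
$$
\Gamma(p,p')=\cH(p*p')-\tfrac12\bigl(\cH(p)+\cH(p')\bigr).
$$
The function $\Gamma$ is continuous, and it is nonnegative because $\cH(p*p')\ge\max(\cH(p),\cH(p'))$. It vanishes only if these three entropies are equal, which forces $\cH(p)=\cH(p')\in\{0,1\}$.

Put $A=\{\cH(p)>\frac12\}$ and $A'=\{\cH(p')>\frac12\}$. By compactness, for each $\epsilon>0$ there is a constant $C_\epsilon$ with
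$$
|\cH(p)-1_A|+|1_A-1_{A'}|\le\epsilon+C_\epsilon\Gamma(p,p').
$$
Take expectations, average over $b$, and let $n\to\infty$ and then $\epsilon\to0$. Since $A'=T^NA$, this proves the proposition.

We note for later use that the argument needs only that, for each $N$, the first two blocks of length $N$ have the same law.

\subsection{Proof of Proposition~\ref{prop:cont}}

(a) Take finite quantizers $\kappa_1,\kappa_2,\ldots$, each refining the previous one, that together generate the $\sigma$-field of $Y_0$. Let $\bar H_k$ be the conditional entropy rate of $X$ given $\kappa_k(Y)$. By martingale convergence,
$$
\inf_k\bar H_k=\inf_L\inf_k\tfrac1LH(X^L|\kappa_k(Y)^L)=\bar H .
$$
Quantizing can only increase each $H_{N,i}$. By the chain rule, the average increase tends to $\bar H_k-\bar H$. Choose $k$ large.

(b) Let $D_t=W_t-\tilde W_t$. By linearity,
$$
H(U_i|Y^N,U^{i-1},D^N)=H(\tilde U_i|\tilde Y^N,\tilde U^{i-1},D^N).
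$$
This common value is at most $H_{N,i}$, and the differences sum over $i$ to $I(X^N;D^N|Y^N)\le NH(D_0)$. The same holds for $\tilde H_{N,i}$, and the triangle inequality finishes the proof.

\subsection{Proof of Theorem~\ref{thm:K}}

We take $X_t=e_t\xi_t$, where $\xi$ consists of i.i.d.\ fair bits and $e$ is an independent binary mask. The construction of $e$ borrows from the split-word processes of Vershik and Smorodinsky (see \cite{Ceillier}) and from Feldman's use of patterns with widely separated periods \cite{Feldman}. In this proof blocks start at time $0$.

{\sl The mask.} Fix $k\ge2$. Put $k_r=k+r$, $n_0=0$ and, for $r\ge1$,
\begin{align*}
n_r&=n_{r-1}+4^{k_r}(k_r+1),\\
J_r&=\{n_{r-1}+u(k_r+1)-1:1\le u\le4^{k_r}\}.
\end{align*}
The windows $(j-k_r,j+1]$, $j\in J_r$, partition $(n_{r-1},n_r]$.

A random \emph{letter} of order $0$ is a fair bit. A random letter of order $r$ is a tuple $(j,\theta,a^0,a^1)$. Here $j$ is uniform on $J_r$, $\theta$ is uniform modulo $2^{j+1}$, and $a^0,a^1$ are random letters of order $r-1$, independent of each other and of $(j,\theta)$. The \emph{wave} of the letter is
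$$
w_{j,\theta}(t)=\lfloor(t+\theta)/2^j\rfloor\bmod2 .
$$
Let $c_1,c_2,\ldots$ be independent stationary \emph{coin} processes, independent of all letters. At each time, $c_r$ is redrawn as a fair bit with probability $\eta_r=2^{-k_r-n_r}$ and otherwise keeps its value.

Fix $M$ and draw a random letter $a_M$ of order $M$. For each $t$, set $a_M(t)=a_M$ and descend as follows. If $a_r(t)=(j,\theta,a^0,a^1)$, then
$$
a_{r-1}(t)=a^s,\qquad s=w_{j,\theta}(t)\oplus c_r(t).
$$
Put $e^M_t=a_0(t)$. This process is stationary, because adding one to every phase $\theta$ preserves the law of $a_M$. Let $e$ be a weak limit of $e^M$ along a subsequence. All bounds below are uniform in $M$, so they pass to $e$.

The choice $s$ is independent of $(a^0,a^1)$. By downward induction, $a_r(t)$ therefore has the law of a random letter of order $r$, and it is independent of $c_1,\ldots,c_r$. At order $r$, the wave and the coin each change between $t$ and $t+1$ with probability at most $2^{-k_r}$. Summing over the orders above $r$,
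\begin{equation}\label{eq:switch}
\Pr(a_r(t)\ne a_r(t+1))\le2^{1-k_r}.
\end{equation}

{\sl The Kolmogorov property.} Let $C$ be an event determined by $e^M_0,\ldots,e^M_{m-1}$, and let $r<r'\le M$. Let $\hat C$ be the same event when the descent at each of these $m$ times is started from $a_r(0)$. By \eqref{eq:switch}, $\Pr(C\triangle\hat C)\le m2^{1-k_r}$.

Let $\mathcal G$ be generated by $a_M$, the coins of order above $r'$, and the remaining coins up to time $-g$. Then $a_{r'}(0)$ and all $e^M_t$ with $t\le-g$ are $\mathcal G$-measurable. Given $\mathcal G$, the law of $c_1,\ldots,c_{r'}$ from time $0$ on is within total variation
$$
\rho_g=\sum_{u\le r'}(1-\eta_u)^g
$$
of the stationary law. Under the stationary law, $a_r(0)$ is a uniform choice among the $2^{r'-r}$ order-$r$ descendants of $a_{r'}(0)$, independent of $c_1,\ldots,c_r$. Thus $\Pr(\hat C|\mathcal G)$ is within $\rho_g$ of the average of $\Pr(\hat C|a_r(0)=a)$ over these descendants $a$. The descendants are i.i.d.\ random letters, so
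$$
\E\bigl|\Pr(\hat C|\mathcal G)-\Pr(\hat C)\bigr|\le\rho_g+2^{(r-r')/2}.
$$
Hence, for every $F\in\sigma(e^M_t:t\le-g)$,
$$
|\Pr(C\cap F)-\Pr(C)\Pr(F)|\le m2^{1-k_r}+2^{(r-r')/2}+\rho_g .
$$
This bound passes to $e$ for cylinder events $F$, and then for all $F$. Letting $g$, $r'$ and $r$ tend to infinity in that order proves \eqref{eq:K} for $e$. It follows for $X$ because $\xi$ is i.i.d.\ and independent of $e$.

{\sl Reduction to Boolean formulas.} For $x\in\{0,1\}^N$ define $f_b(x)$ in $n$ steps. Step $u$ splits the current sequence into adjacent pairs and replaces each pair by its OR if $b_u=0$, and by its AND if $b_u=1$. Given the mask, the $X_t$ are independent. By \eqref{eq:rec}, $U_b$ given the mask and the earlier outputs is then uniform if $f_b(e)=1$ and constant otherwise. So its conditional entropy is
$$
\nu_b=\Pr\bigl(f_b(e_0^{N-1})=1\bigr).
$$
The map $(x,y)\mapsto(x\vee y,x\wedge y)$ preserves Hamming weight and does not increase Hamming distance. The same is therefore true of $x\mapsto(f_b(x))_b$. Also $\nu_{b0}+\nu_{b1}=2\nu_b$, so $\E|\nu_{\omega^n}-\frac12|$ is nondecreasing in $n$. It suffices to bound it for $n=n_r$, with $e^M$, $M\ge r$, in place of $e$.

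{\sl Rounding to the dyadic grid.} Modify the descent at every order $r$. Freeze each wave $w_{j,\theta}$ at its first value on each aligned block of length $2^{j-k_r}$, and freeze $c_r$ likewise on aligned blocks of length $2^{n_r}$. At a given time, each of these two changes has probability at most $2^{-k_r}$. The resulting mask $\tilde e$ thus satisfies
\begin{equation}\label{eq:round}
\Pr(\tilde e_t\ne e^M_t)\le2^{1-k}.
\end{equation}
The modified letter of order $r$ is constant on aligned blocks of length $2^{n_r}$, and it still has the law of a random letter.

Let $\tilde w_{j,\theta}$ be the frozen wave, and for $b\in\{0,1\}^{n_r}$ let $\gamma_{j,\theta}(b)$ be $f_b$ applied to its first $2^{n_r}$ values. Three facts are needed.
\begin{itemize}
\item The value $\gamma_{j,\theta}(b)$ depends only on the $b_u$ with $u\in(j-k_r,j+1]$. Earlier steps act on constant pairs, and the sequence is constant after step $j+1$.
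\item Its average over $b$ is $\frac12$, since weight is preserved.
\item Complementing the wave does not change it. The complement is the shift by $2^j$. After $j$ steps the two sequences are $xyxy\cdots$ and $yxyx\cdots$ for some bits $x,y$, and step $j+1$ is symmetric.
\end{itemize}

We claim that on an aligned block of length $2^{n_r}$ with letter $a=(j,\theta,a^0,a^1)$, the value $f_b(\tilde e)$ is a function $o_r(a,b)$ of $a$ and $b$ alone, given by
$$
o_r(a,b)=\begin{cases}o^0\vee o^1&\text{if }\gamma_{j,\theta}(b)=1,\\ o^0\wedge o^1&\text{if }\gamma_{j,\theta}(b)=0,\end{cases}
$$
where $o^s=o_{r-1}(a^s,b^{n_{r-1}})$ and $o_0$ is the letter itself. Indeed, by induction, the first $n_{r-1}$ steps leave a sequence that takes the value $o^s$ wherever the frozen wave plus the frozen coin equals $s$. If $o^0=o^1$, this sequence is constant. Otherwise it is what those steps leave of the wave or of its complement, and the result is $\gamma_{j,\theta}(b)$.

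{\sl Conclusion.} Let $\pi_r(b)$ be the probability that $o_r(a,b)=1$ for a random letter $a$, and let $\bar\gamma_r(b)$ be the mean of $\gamma_{j,\theta}(b)$ over $(j,\theta)$. Since $a^0$ and $a^1$ are independent, $\pi_0=\frac12$ and
$$
\pi_r=\pi_{r-1}+\phi(\pi_{r-1})(2\bar\gamma_r-1).
$$
The windows are disjoint. So for a uniformly chosen $b$, $\bar\gamma_r$ is an average of $4^{k_r}$ independent $[0,1]$-valued variables of mean $\frac12$, and $\E|2\bar\gamma_r-1|\le2^{-k_r}$. Summing over $r$ gives $\E|\pi_r-\frac12|\le2^{-k}$. With \eqref{eq:round} and the contraction of Hamming distance, we obtain $\E|\nu_{\omega^n}-\frac12|\le2^{2-k}$ for all $n$.

Finally, withholding the mask raises each conditional entropy. The total increase is at most $H(e_0^{N-1})$, which is at most $1+N\cH(2^{1-k})$ by \eqref{eq:switch} with $r=0$. The limit superior in the theorem is therefore at most $2^{2-k}+\cH(2^{1-k})$, and this is below $\delta$ for large $k$.

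\subsection{Proof of Theorem~\ref{thm:rate}}

Let $b\in\{0,1\}^k$ and $b'\in\{0,1\}^m$. Suppose $b'$ has $v$ ones, and put $w=2^v$ and $d=\lceil w/4\rceil$. We first show that
\begin{equation}\label{eq:step}
P_{bb'}\le2^{2^m}\bigl(P_b^{\,d}+2^m\alpha(2^k)\bigr).
\end{equation}

If two inputs of $G_{2^m}$ give the same outputs before $b'$ and different outputs at $b'$, they differ in at least $w$ places. This is the partial distance property \cite{KSU}. It follows by induction from \eqref{eq:rec}: a final $0$ forces a difference in at least one half, and a final $1$ forces a difference in both.

Guess each $V_u$ optimally from $O_u$. Among the vectors consistent with the earlier outputs, choose one nearest to these guesses. It has the correct output $b'$ unless at least $w/2$ guesses are wrong. In that case some $d$ wrong guesses have indices $u$ of the same parity, so their blocks are separated by gaps of length at least $2^k$. A given set of $d$ such guesses is entirely wrong with probability at most $P_b^d+(d-1)\alpha(2^k)$. A union bound gives \eqref{eq:step}. For a $\psi$-mixing source this probability is also at most $\psi(2^k)^dP_b^d$, so for large $k$ the term in $\alpha$ can be dropped at the cost of a constant factor.

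The rest is a pathwise argument in the style of \cite{Tal}. Fix $m$ with $m/2-3>\beta m$. Put
$$
\ell_j=-\log P_{\omega^{jm}},\qquad\lambda_j=\lambda(2^{jm}),
$$
and let $d_j$ be the value of $d$ for the bits $\omega_{jm+1}^{jm+m}$. The $d_j$ are i.i.d., with $\E\log(d_j/2)>\beta m$. Under either hypothesis there is a constant $c\ge1$ such that, for all large $j$,
\begin{equation}\label{eq:ell}
\ell_{j+1}\ge\min(d_j\ell_j,\lambda_j)-c .
\end{equation}

Let $\epsilon=(R-\bar H)/2$. By Theorem~\ref{thm:main}, the supermartingale $H_{\omega^n}$ tends to zero with probability $1-\bar H$. On that event $\ell_j\to\infty$, since $P_b\le H_b$. Choose $j_0$ such that, with probability at least $1-\bar H-\epsilon$, we have $\ell_j\ge2c$ for all $j\ge j_0$. Enlarge $j_0$ so that, from $j_0$ on, \eqref{eq:ell} holds, $\lambda_j\ge2c$, and $\lambda_j2^{-\beta mj}$ is nonincreasing. By the strong law of large numbers, applied backwards from $J$, there is an $s$ such that for each $J$, with probability at least $1-\epsilon$,
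\begin{equation}\label{eq:lln}
\prod_{j=J-t}^{J-1}\frac{d_j}2\ge\lambda_{j_0}2^{\beta m(t+1)}\quad\text{for all }s\le t\le J.
\end{equation}
Take $J\ge j_0+s$, and assume that both events occur. This has probability at least $1-R$.

Call $j\in[j_0,J)$ \emph{capped} if $\lambda_j<d_j\ell_j$. At a capped index, $\ell_{j+1}\ge\lambda_j-c\ge\lambda_j/2$. At any other index,
$$
\ell_{j+1}\ge d_j\ell_j-c\ge\max(\ell_j-c,\;d_j\ell_j/2).
$$
There are three cases.
\begin{itemize}
\item No index is capped. Then \eqref{eq:lln} gives $\ell_J\ge\lambda_{j_0}2^{\beta m(J-j_0)}\ge\lambda_J$.
\item The last capped index is $j<J-s$. Then \eqref{eq:lln} and $\lambda_{j_0}\ge2$ give $\ell_J\ge\lambda_j2^{\beta m(J-j)}\ge\lambda_J$.
\item The last capped index is $j\ge J-s$. Then $\ell_J\ge\lambda_j-c(J-j)\ge\lambda_{J-s}-cs$.
\end{itemize}
In all cases $\ell_J\ge\lambda_{J-s}-cs$. For general $n$, take $J=\lfloor n/m\rfloor$. Each remaining step at most doubles the error probability, so
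$$
P_{\omega^n}\le2^{m+cs}\,2^{-\lambda(N/2^{m(s+1)})}
$$
with probability at least $1-R$.

\subsection{Proof of Theorem~\ref{thm:conj}}

The source is a random Markov process in the sense of \cite{Kalikow}. By \eqref{eq:rec}, every $U_i$ involves $X_N$, so $U_i=X_N\oplus\bigoplus_{u\in C_{N,i}}X_u$ for some $C_{N,i}\subset\{1,\ldots,N-1\}$. Put $w_N=1/(4n^2N^2)$ for $n\ge1$, and note that
$$
\mu:=\sum_{n\ge1}N^2w_N=\frac{\pi^2}{24}<\frac12 .
$$
At each time $t$ draw an independent instruction. For each pair $(N,i)$, with probability $w_N$ the instruction is
$$
X_t=\bigoplus_{u\in C_{N,i}}X_{t-N+u}.
$$
With the remaining probability, which exceeds $\frac12$, $X_t$ is a fresh fair bit. An instruction calls on at most $\mu$ earlier symbols on average, so the expected number of chains of $l$ successive calls from time $t$ is at most $\mu^l$. The recursion therefore terminates almost surely. It defines a stationary process in which, given the instructions, each $X_t$ is a sum of finitely many fresh bits.

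{\sl Bias.} Given the instructions, $U_i$ is either uniform or identically zero. It is zero when the instruction at time $N$ is $(N,i)$. Hence $\E(-1)^{U_i}\ge w_N$, and by concavity
$$
Z_{N,i}\le\sqrt{1-(\E(-1)^{U_i})^2}\le1-w_N^2/2 ,
$$
which is the stated bound. The conditional probability of each symbol given the past lies in $[\frac14,\frac34]$, so $\bar H\ge\cH(\frac14)$.

{\sl Mixing.} We use the standard argument for kernels of summable variation. If two pasts agree in their last $l$ symbols, the natural logarithms of the conditional probabilities of the next symbol differ by at most $v_l=4\sum_{N>l}Nw_N$. Put $V_m=\sum_{l\ge m}v_l$, so that $V_0=4\mu$ and $V_m\to0$. Multiplying conditional probabilities, we see that two pasts that agree in their last $m$ symbols give any future event probabilities whose ratio is at most $e^{V_m}$. In particular $\psi(0)\le e^{V_0}<\infty$.

Now let $g\ge m$ and $B\in\sigma(X_t:t>g)$, and let $F_x=\{X_{g-m+1}^g=x\}$. The preceding bound gives
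$$
\Pr(B|X_{-\infty}^0)\le e^{V_m}\sum_x\Pr(B|F_x)\Pr(F_x|X_{-\infty}^0).
$$
Let $\rho_{m,g}$ be the probability that some chain of calls from $[g-m+1,g]$ reaches a time $t\le0$. It tends to zero as $g\to\infty$. This event is independent of the past, and off it $X_{g-m+1}^g$ is determined by the instructions and fresh bits at positive times. Thus $\Pr(F_x|X_{-\infty}^0)\le\Pr(F_x)+\rho_{m,g}$. Since $\Pr(F_x)\ge4^{-m}$,
$$
\psi(g)\le e^{V_m}(1+4^m\rho_{m,g}).
$$
Letting $g\to\infty$ and then $m\to\infty$ shows that $\psi(g)\to1$.

\subsection{Proof of Theorem~\ref{thm:ergodic}}

By Proposition~\ref{prop:cont}(a) we may assume that $Y_t$ is finite-valued. We permute $Y^N$ along with $X^N$, which does not affect the entropies.

{\sl A reference array.} Take an infinite array whose rows are independent copies of the source, and read it in Z-order. Let $H^*_b$ be its conditional entropies under $G_N$. Each step of the recursion joins two rectangles with the same law, so the proof of Proposition~\ref{prop:real} applies. At every second step the rectangles lie in disjoint rows. The events $A,A'$ of that proof are then independent, and $\Pr(A\triangle A')=2\phi(\Pr(A))$. Hence $\E\phi(H^*_{\omega^n})\to0$ along these steps. Since $H^*_{\omega^n}$ converges, this holds along all $n$. Moreover, with $K=2^k$,
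$$
\E H^*_{\omega^{2k}}=\tfrac1KH(X^K|Y^K)\to\bar H .
$$

{\sl A random square.} Fix $k$. After $\Pi_N$, the aligned blocks of length $4^k$ are the aligned $K\times K$ squares of the shifted array. Choose one of them uniformly at random, and let $\mu_N$ be the law of its contents. We claim that $\mu_N$ tends to the law of a $K\times K$ square of the reference array.

For large $N$ we have $K\le D$. Since $D^{D+1}$ divides $M$, the shifts $s_0,\ldots,s_{K-1}$ of the rows of the square are i.i.d.\ uniform on $\{0,\ldots,D-1\}$ and independent of its column position. Except for a fraction at most $(D+K)/L\to0$ of column positions, no row of the square wraps around. By stationarity, the square then has the law of the array whose row $v$ is $W_{vL+s_v+1}^{vL+s_v+K}$. So for events $F_0,\ldots,F_{K-1}\in\sigma(W^K)$, the probability that row $v$ satisfies $F_v$ for every $v$ is
$$
\E\prod_{v=0}^{K-1}\Bigl(\frac1D\sum_{s=0}^{D-1}1_{T^{vL+s}F_v}\Bigr)+o(1).
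$$
As $D\to\infty$, the ergodic theorem shows that the $v$th factor tends to $\Pr(F_v)$ in $L^1$. By stationarity the offset $vL$ plays no role in this. The claim follows.

{\sl Comparison.} For $b\in\{0,1\}^{2k}$, let $h_{N,b}$ be the average of the $H_{N,i}$ of the permuted source over the indices whose label begins with $b$. By the description after \eqref{eq:rec} and the chain rule, $h_{N,b}$ is at most the average of $H(V_u|O_u)$ over the squares $u$. Conditional entropy is concave and continuous in the joint law on a finite alphabet. So this average is at most the corresponding entropy under $\mu_N$, and the claim gives
$$
h_{N,b}\le H^*_b+o(1).
$$
On the other hand, the average of $h_{N,b}$ over $b$ is $H(X^N|Y^N)/N\ge\bar H$. The average of $|h_{N,b}-H_b^*|$ is therefore at most $\E H^*_{\omega^{2k}}-\bar H+o(1)$. Since $\phi$ is concave and $1$-Lipschitz,
$$
\limsup_{N\to\infty}\Delta_N\le\E\phi(H^*_{\omega^{2k}})+\E H^*_{\omega^{2k}}-\bar H .
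$$
The right-hand side tends to zero as $k\to\infty$.

\end{document}
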